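\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=2.5cm,bottom=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\numberwithin{equation}{section}

\title{Optimal domains of subordination for free deconvolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arizmendi, Tarrago and Vargas constructed subordination functions for the free additive deconvolution by a noise $\mu_1$ of variance $\sigma_1^2$ on the half-plane $\Im z>2\sqrt2\sigma_1$. We determine, for every $\mu_1$ and without moment assumptions, the largest half-plane on which such functions always exist. We do this both for arbitrary data and for data which are a free convolution with $\mu_1$. Such a half-plane exists if and only if $\mu_1([x,x+1])=O(x^{-2})$. When the deconvolution problem has a solution, the constant $2\sqrt2$ can be replaced by $2$. This is sharp, and remains true for operator valued distributions. We also obtain a sharp bound in the multiplicative case. In each case we give an algorithm which converges on the whole domain.
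\end{abstract}

\maketitle

\section{Introduction}

By Voiculescu's theorem on asymptotic freeness \cite{Voi91}, the spectral distribution of the sum or product of two large independent unitarily invariant matrices is close to a free convolution $\mu_3=\mu_1\boxplus\mu_2$ or $\mu_3=\mu_1\boxtimes\mu_2$. Free deconvolution is the problem of recovering the \emph{signal} $\mu_2$ from the \emph{noise} $\mu_1$ and the \emph{data} $\mu_3$.

For $y\geq0$ let $\C_y=\{\Im z>y\}$, and let $\C^+=\C_0$. To a probability measure $\mu$ on $\R$ we attach the functions
$$G_\mu(z)=\int_\R\frac{d\mu(t)}{z-t},\qquad F_\mu(z)=\frac1{G_\mu(z)},\qquad h_\mu(z)=z-F_\mu(z),$$
and we write $G_j,F_j,h_j$ when $\mu=\mu_j$. A map $f:\C_y\to\C^+$ is called \emph{normalized} if it is analytic and $f(it)/(it)\to1$ as $t\to+\infty$. Free convolution is computed through the following result of Voiculescu \cite{Voi93} and Biane \cite{Bi98}, in the form given by Belinschi and Bercovici \cite{BB07}.

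\begin{theorem}\label{forward}
For probability measures $\mu,\nu$ on $\R$ there are unique normalized maps $\alpha,\beta:\C^+\to\C^+$ such that
$F_{\mu\boxplus\nu}=F_\mu\circ\alpha=F_\nu\circ\beta=\alpha+\beta-\id$.
\end{theorem}

Arizmendi, Tarrago and Vargas \cite{ATV} reversed this scheme. Let us call \emph{subordination pair} for $(\mu_1,\mu_3)$ on $\C_y$ two normalized maps $\omega_1,\omega_3:\C_y\to\C^+$ such that
\begin{equation}\label{pair}
F_1(\omega_1(z))=F_3(\omega_3(z))=\omega_1(z)-\omega_3(z)+z,\qquad z\in\C_y.
\end{equation}
Their main result \cite[Theorem 1.2]{ATV} constructs such a pair on $\C_{2\sqrt2\sigma_1}$ when $\mu_1$ and $\mu_3$ have finite variances $\sigma_1^2$ and $\sigma_3^2$. If $\mu_3=\mu_1\boxplus\mu_2$, the common value in \eqref{pair} is $F_2(z)$. A pair on $\C_y$ thus yields the classical convolution of $\mu_2$ with the Cauchy law $\mathcal C_y$ of parameter $y$.

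Removing $\mathcal C_y$ amplifies errors at frequency $\xi$ by $e^{y|\xi|}$, so the value of $y$ governs the accuracy of the method; see \cite{Mai,Ta}. Ma\"ida, Nguyen, Pham Ngoc, Rivoirard and Tran \cite{Mai} lowered $2\sqrt2\sigma_1$ to $2\sigma_1$ for a semicircular noise, and asked whether smaller values can be used. We know of no improvement for a general noise.

We find the optimal $y$ for every noise. Define the \emph{height} of $\mu$ by
$$\ell(\mu)=\inf\{y\geq0:\ F_\mu\circ\psi=\id\text{ for some normalized }\psi:\C_y\to\C^+\}\in[0,\infty].$$
Equivalently, $\ell(\mu)$ is the least $y$ such that the Voiculescu transform $\phi_\mu$ continues analytically to $\C_y$ with $\Im\phi_\mu\geq-y$. Let $\mu^{\uplus2}$ be the Boolean square of $\mu$ \cite{SW}, given by $F_{\mu^{\uplus2}}=2F_\mu-\id$.

\begin{theorem}\label{main}
Let $\mu_1$ be any probability measure on $\R$, let $\ell=\ell(\mu_1)$ and $L=\ell(\mu_1^{\uplus2})$, and let $y\geq0$.

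(1) A subordination pair exists on $\C_y$ for every $\mu_3$ of the form $\mu_1\boxplus\mu_2$ if and only if $y\geq\ell$.

(2) A subordination pair exists on $\C_y$ for every probability measure $\mu_3$ if and only if $y\geq L$.

(3) A subordination pair is unique. If $\mu_3=\mu_1\boxplus\mu_2$, the common value in \eqref{pair} is $F_2(z)$.

(4) In case (1), for $z\in\C_\ell$, the Newton scheme of Proposition \ref{newton} for the equation $w-\phi_{\mu_1}(F_3(w))=z$ converges to $\omega_3(z)$. In case (2), for $z\in\C_L$, the iterates of
$$S_z(w)=z+\tfrac12\phi_{\mu_1^{\uplus2}}\big(z-h_3(w)\big)$$
converge to $\omega_3(z)$ from every $w\in\C^+$.
\end{theorem}

The next theorem gives the size of the two thresholds and says exactly when they are finite.

\begin{theorem}\label{size}
Keep the above notation and set $N(s)=\sup_{x\in\R}\Im F_1(x+is)$.

(1) We have $\frac12\inf_{s>0}N(s)\leq\ell\leq\inf_{s>0}N(s)$ and $\ell\leq L\leq2\ell$.

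(2) If $\mu_1$ has variance $\sigma_1^2<\infty$, then $\ell\leq2\sigma_1$ and $L\leq2\sqrt2\sigma_1$. In each bound, equality holds if and only if $\mu_1$ is supported on at most two points.

(3) The following are equivalent:
\begin{enumerate}
\item[(a)] $\ell<\infty$;
\item[(b)] $\mu_1([x,x+1])=O(x^{-2})$ as $|x|\to\infty$;
\item[(c)] $\mu_1\boxplus\nu=\mathcal C_y$ for some $y\geq0$ and some probability measure $\nu$.
\end{enumerate}
In this case one can take $y=L$ in (c), and then $F_3(\omega_3(z+iL))=F_{\mu_3\boxplus\nu}(z)$ for every $\mu_3$.
\end{theorem}

Thus the half-plane of \cite{ATV} can be enlarged for every noise whose support has more than two points. Whenever the deconvolution problem has a solution, $2\sqrt2$ can be replaced by the optimal constant $2$. No moment of $\mu_3$ is needed, and the variance assumption on $\mu_1$ is replaced by the necessary and sufficient condition (b), which allows for instance Cauchy noise. Part (3) also identifies the measure $\tilde\mu$ of \cite[Theorem 1.3]{ATV}, which solves $\mu_1\boxplus\tilde\mu=\mu_3\boxplus\mathcal C_y$: it is the free convolution of the data with a measure depending only on the noise.

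For a semicircular noise, $\ell=\sigma_1$ and $L=2\sigma_1$. The constant of \cite{Mai} is therefore optimal for arbitrary data. On the other hand, every height above $\sigma_1$ can be used for data close enough to $\mu_1\boxplus\mu_2$ (Example \ref{empirical}).

For the multiplicative problem, set $M_j(w)=w/h_j(w)$. Let $\mu_1$ be supported on $[0,\infty)$, with mean $1$ and variance $\sigma_1^2\in(0,\infty)$, and put
$$\tilde\sigma_1^2=\int t^3d\mu_1-\Big(\int t^2d\mu_1\Big)^2\in[0,\infty].$$

\begin{theorem}\label{mult}
Let $\mu_2\neq\delta_0$ be a probability measure on $\R$ with mean $m$ and finite variance $\sigma_2^2$, and let $\mu_3=\mu_1\boxtimes\mu_2$. Set $A=|m|\tilde\sigma_1$, with $A=0$ if $m=0$. Assume $A<\infty$ and let
$$K=A+\sqrt{A^2+\sigma_1^2\sigma_2^2}.$$

(1) There are a unique normalized $\omega_3:\C_K\to\C^+$ and a unique analytic $\omega_1:\C_K\to\C\setminus[0,\infty)$ with
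\begin{equation}\label{mpair}
M_2(z)=M_1(\omega_1(z))=M_3(\omega_3(z))=z\,\omega_1(z)/\omega_3(z).
\end{equation}
In particular $F_2(z)=zF_3(\omega_3(z))/\omega_3(z)$.

(2) For all finite values of $\sigma_1,\tilde\sigma_1,m,\sigma_2$, there are $\mu_1,\mu_2$ with these parameters for which \eqref{mpair} has no such solution on any $\C_y$ with $y<K$.

(3) For every $z\in\C_K$, the scheme of Proposition \ref{newton} computes $\omega_3(z)$ from $\mu_1$ and $\mu_3$.
\end{theorem}

Since $\mu_3$ has mean $m$ and variance $\sigma_2^2+m^2\sigma_1^2$, the constant $K$ is read from the data. By comparison, \cite[Theorem 1.4]{ATV} needs a fourth moment of $\mu_1$ and $m\neq0$. For the Marchenko--Pastur noise of parameter $1$ and $\mu_2=\delta_1$, its bound exceeds $27$, while $K=2$. Tarrago \cite{Ta} improved that bound for positive measures with third moments, with an implicitly defined threshold. Those two results also cover data which are not of the form $\mu_1\boxtimes\mu_2$, and Theorem \ref{mult} does not.

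Our last result replaces the constant $4\sqrt2$ of \cite[Theorem 1.5]{ATV} by the optimal one.

\begin{theorem}\label{opval}
Let $\mu_1\boxplus\mu_2=\mu_3$ be bounded $B$-valued distributions, with $\mu_1$ centered and $\sigma_1^2=\Vert\mu_1(\mathcal X^2)\Vert>0$. There are analytic maps $\omega_1,\omega_3:\{b\in B:\Im b>2\sigma_1\}\to B^+$ such that
$$F_2(b)=F_1(\omega_1(b))=F_3(\omega_3(b))=\omega_1(b)-\omega_3(b)+b.$$
Let $y>2\sigma_1$, $s=\frac12\big(y+\sqrt{y^2-4\sigma_1^2}\big)$ and $r=2\sigma_1^2/(sy)<1$. For $\Im u\geq y$, the iterates of $v\mapsto h_1(u+v)$ started at $0$ converge to a limit $\phi_1(u)$. For $\Im b\geq y$, the sequence
$$w_0=b+i\sigma_1,\qquad w_{n+1}=b+i\sigma_1r^{n+1}+\phi_1(F_3(w_n))$$
satisfies $\Im F_3(w_n)\geq y$ and $\Vert w_n-\omega_3(b)\Vert=O(r^n)$.
\end{theorem}

The constant $2$ is already optimal for $B=\C$, by Theorems \ref{main} and \ref{size}. Our algorithms differ from the iteration of \cite{ATV}, and we make no claim about that iteration on the larger domains. We do not treat the operator valued multiplicative case.

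Section 2 collects preliminaries. Section 3 proves the existence and optimality statements in the scalar case, and Section 4 proves Theorem \ref{opval}. Section 5 contains the Newton scheme and examples. Theorem numbers of \cite{ATV} refer to the arXiv version of November 2017.

\section{Preliminaries}

\subsection{Transforms}
We use the following facts from \cite{Maa,BV}. The normalized self-maps of $\C^+$ are exactly the functions $F_\mu$. They satisfy $F_\mu(z)/z\to1$ as $z\to\infty$ nontangentially, and there is a positive measure $\tau$ with
\begin{equation}\label{nev}
-\Im h_\mu(x+is)=\int\frac{s\,d\tau(t)}{(x-t)^2+s^2},\qquad |h_\mu'(z)|\leq\frac{-\Im h_\mu(z)}{\Im z}.
\end{equation}
In particular a normalized map $f$ on $\C_y$ satisfies $\Im f(z)\geq\Im z-y$, and compositions of normalized maps are normalized. The mass of $\tau$ is the variance of $\mu$, finite or not. If $\mu$ has mean $m$ and variance $\sigma^2<\infty$, then
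\begin{equation}\label{var}
h_\mu=m+\sigma^2G_\rho
\end{equation}
for a probability measure $\rho$. When $\sigma>0$, $\rho$ is a point mass exactly when $\mu$ is supported on two points.

The function $F_\mu$ is injective on truncated cones $\{|\Re z|<a\Im z,\ \Im z>R\}$ with $R$ large. The Voiculescu transform $\phi_\mu=F_\mu^{-1}-\id$ is defined on such cones, where $\phi_\mu(u)=o(u)$ and $\phi_{\mu\boxplus\nu}=\phi_\mu+\phi_\nu$. If $f$ is normalized, then $f(it)$ eventually lies in every such cone, so
\begin{equation}\label{cone}
f(it)=u+\phi_\mu(u)\quad\text{with }u=F_\mu(f(it)),\text{ for large }t.
\end{equation}

Consequently a normalized right inverse of $F_\mu$ is unique and equals $\id+\phi_\mu$ near $i\infty$. If $\ell(\mu)<\infty$, these inverses glue to a normalized map $\psi_\mu$ on $\C_{\ell(\mu)}$, and we still write $\phi_\mu=\psi_\mu-\id$. On $\C_{\ell(\mu)}$ we have
\begin{equation}\label{height}
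-\ell(\mu)\leq\Im\phi_\mu\leq0,\qquad \psi_\mu\circ F_\mu=\id.
\end{equation}
The two inequalities hold because $\psi_\mu$ and $F_\mu$ are normalized, and the identity follows from \eqref{cone} by analytic continuation. Conversely, if $\phi_\mu$ continues to $\C_y$ with $\Im\phi_\mu\geq-y$, then $\id+\phi_\mu$ maps $\C_y$ into $\C^+$ and is a right inverse of $F_\mu$. This justifies the second description of $\ell(\mu)$.

\subsection{Free multiplicative convolution}
Let $\mu_1$ be supported on $[0,\infty)$ and $\mu_2$ on $\R$, both different from $\delta_0$, and let $\mu_3=\mu_1\boxtimes\mu_2$. By Arizmendi, Hasebe and Kitagawa \cite[Theorem 1.3]{AHK}, there are analytic maps $\alpha:\C^+\to\C\setminus[0,\infty)$ and $\beta:\C^+\to\C^+$ with
\begin{equation}\label{mforward}
M_3(w)=M_1(\alpha(w))=M_2(\beta(w))=\alpha(w)\beta(w)/w.
\end{equation}
Their statement uses the transforms $\eta_j(z)=1/M_j(1/z)$.

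\begin{lemma}\label{kappa}
For $\mu_1$ as in Theorem \ref{mult}, there is a positive measure $\kappa$ on $[0,\infty)$ of mass $\sigma_1^2$, with $\int t\,d\kappa=\tilde\sigma_1^2$, such that $M_1(a)=a-aG_\kappa(a)$ on $\C\setminus[0,\infty)$.
\end{lemma}

\begin{proof}
By \eqref{var}, $1-1/h_1=\sigma_1^2/(F_\rho+\sigma_1^2)$, which is the Cauchy transform of a positive measure $\kappa$ of mass $\sigma_1^2$. The probability measure $d\mu_1^\circ=t\,d\mu_1$ has mean $1+\sigma_1^2$, variance $\tilde\sigma_1^2$ and Cauchy transform $aG_1(a)-1$. Hence $M_1=1+F_{\mu_1^\circ}$. It follows that $G_\kappa(a)=1-M_1(a)/a$ is analytic off $[0,\infty)$ and real on $(-\infty,0)$, so $\kappa$ is supported on $[0,\infty)$. Finally,
$$\int\frac{t\,d\kappa(t)}{a-t}=aG_\kappa(a)-\sigma_1^2=h_{\mu_1^\circ}(a)-1-\sigma_1^2.$$
Comparing with \eqref{nev} gives $\int t\,d\kappa=\tilde\sigma_1^2$.
\end{proof}

\subsection{Fixed point theorems}
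By the Schwarz lemma, if an analytic self-map of a half-plane is not onto and has a fixed point, then this point is unique and attracts every orbit. The next lemma is a translate of the global inversion theorem of Belinschi and Bercovici \cite{BB05}.

\begin{lemma}\label{fixed}
Let $s,c\geq0$ and let $k$ be analytic on $\C_s$, with $\Im k\geq-c$ and $k(it)=o(t)$. For $z\in\C_{s+c}$, the map $w\mapsto z+k(w)$ has a unique fixed point $\omega(z)$ in $\C_s$, which attracts every orbit in $\C_s$. The map $\omega$ is normalized.
\end{lemma}

\begin{proof}
The function $w+k(w+is)+ic$ equals $F_\lambda(w)$ for some $\lambda$. Apply Theorem \ref{forward} to $\lambda\boxplus\lambda$. By uniqueness $\alpha=\beta$, so $2\alpha-\id=F_\lambda\circ\alpha$. Then $\omega(z)=\alpha(z-is-ic)+is$ is a fixed point. The self-map $z+k$ of $\C_s$ is not onto, since its imaginary part is at least $\Im z-c>s$.
\end{proof}

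\subsection{Operator valued free probability}
Let $B$ be a unital $C^*$-algebra. We write $\Im b>y$ when $\Im b-y$ is positive and invertible, and we set $B^+=\{\Im b>0\}$. We realize $\mu_1,\mu_2$ by bounded self-adjoint variables $X_1,X_2$, free with respect to a conditional expectation $E$ onto $B$. With $X_3=X_1+X_2$, we put $F_j(b)=E[(b-X_j)^{-1}]^{-1}$ and $h_j=\id-F_j$. Then $\Im F_j(b)\geq\Im b$.

By Belinschi, Mai and Speicher \cite{BMS}, there are analytic $\alpha,\beta:B^+\to B^+$ with $\Im\alpha(w)\geq\Im w$, $\Im\beta(w)\geq\Im w$ and
\begin{equation}\label{oforward}
F_3=F_1\circ\alpha=F_2\circ\beta=\alpha+\beta-\id.
\end{equation}
Moreover, $\beta(w)$ is the limit of the iterates of $v\mapsto w-h_1(w-h_2(v))$ from any starting point in $B^+$.

\begin{lemma}\label{lip}
Suppose $E[X_1]=0$, and let $k=h_1\circ\alpha=\id-\beta$. If $\Im w\geq s$ and $\Im w'\geq s$ with $s>0$, then
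$$\Vert k(w)\Vert\leq\frac{\sigma_1^2}s,\qquad\Vert k(w)-k(w')\Vert\leq\frac{\sigma_1^2}{s^2}\Vert w-w'\Vert.$$
The same bounds hold for $h_1$, which is the case $X_2=0$.
\end{lemma}

\begin{proof}
Let $a=\alpha(w)$ and $Y=(a-X_1)^{-1}F_1(a)-1$. Then $E[Y]=0$ and $(a-X_1)(1+Y)=F_1(a)$. Applying $E$ gives $h_1(a)=E[X_1Y]$. Multiplying on the left by $Y^*$ and applying $E$ gives $E[Y^*(a-X_1)Y]=h_1(a)^*$. Taking imaginary parts, we get $s\Vert E[Y^*Y]\Vert\leq\Vert h_1(a)\Vert$. By the Cauchy--Schwarz inequality,
$$\Vert h_1(a)\Vert^2\leq\sigma_1^2\Vert E[Y^*Y]\Vert\leq\sigma_1^2\Vert h_1(a)\Vert/s,$$
which is the first bound.

For the second we use the matrix form of the Schwarz--Pick argument, as in \cite{Be}. The variables $X_j\otimes1_2$ are free over $M_2(B)$. For $w\neq w'$ and $0<\theta<2s/\Vert w-w'\Vert$, the matrix
$$W=\begin{pmatrix}w&\theta(w-w')\\0&w'\end{pmatrix}=S^{-1}\begin{pmatrix}w&0\\0&w'\end{pmatrix}S,\qquad S=\begin{pmatrix}1&\theta\\0&1\end{pmatrix},$$
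belongs to $M_2(B)^+$. The maps $h_1,h_2$ respect direct sums and conjugation by $S$. By the description of $\beta$ as a limit of iterates, so does $k$. Hence
$$k(W)=\begin{pmatrix}k(w)&\theta(k(w)-k(w'))\\0&k(w')\end{pmatrix}.$$
The matrix $-\Im k(W)$ is positive and its diagonal entries have norm at most $\sigma_1^2/s$. So its off-diagonal entries do too, that is, $\frac\theta2\Vert k(w)-k(w')\Vert\leq\sigma_1^2/s$. Now let $\theta$ increase to $2s/\Vert w-w'\Vert$.
\end{proof}

\section{Deconvolution in the scalar case}

\subsection{Additive deconvolution}
We write $\phi_j=\phi_{\mu_j}$ and $\psi_1=\psi_{\mu_1}$, and we begin with uniqueness.

\begin{proposition}\label{unique}
There is at most one subordination pair on $\C_y$. If $\mu_3=\mu_1\boxplus\mu_2$, then $F_3\circ\omega_3=F_2$.
\end{proposition}

\begin{proof}
Let $z=it$ with $t$ large, and let $u$ be the common value in \eqref{pair}. By \eqref{cone}, $\omega_j(z)=u+\phi_j(u)$ for $j=1,3$, so
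$$z=u+\phi_3(u)-\phi_1(u).$$
By Cauchy's estimates, $(\phi_3-\phi_1)'$ tends to $0$ at infinity in a cone. The right side is therefore injective on a convex truncated cone, which contains $u$ for large $t$. This determines $u$, and hence $\omega_1(z)$ and $\omega_3(z)$. If $\mu_3=\mu_1\boxplus\mu_2$, the equation reads $z=u+\phi_2(u)$, so $u=F_2(z)$. Both claims follow by analytic continuation.
\end{proof}

The next construction uses the formula $\id+\phi_1\circ F_2$ for the inverse of a subordination function. This formula is familiar for infinitely divisible $\mu_1$, and goes back to \cite{Bi97} in the semicircular case.

\begin{proposition}\label{exact}
Let $\ell<\infty$ and $\mu_3=\mu_1\boxplus\mu_2$. Then $\omega_1=\psi_1\circ F_2$ and $\omega_3=\id+\phi_1\circ F_2$ form a subordination pair on $\C_\ell$.
\end{proposition}

\begin{proof}
Since $F_2(\C_\ell)\subset\C_\ell$, both maps are defined, and \eqref{height} gives $\Im\omega_3(z)\geq\Im z-\ell>0$. Both are normalized, and $F_1\circ\omega_1=F_2=\omega_1-\omega_3+\id$. For $z=it$ with $t$ large and $u=F_2(z)$, we have
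$$\omega_3(z)=u+\phi_2(u)+\phi_1(u)=u+\phi_3(u).$$
So $F_3\circ\omega_3=F_2$ at these points, and therefore on $\C_\ell$.
\end{proof}

For arbitrary data, we turn the deconvolution into a convolution.

\begin{proposition}\label{arbitrary}
Let $L<\infty$. There is a probability measure $\nu$ with $\mu_1\boxplus\nu=\mathcal C_L$. For every $\mu_3$ there is a subordination pair on $\C_L$, and $F_3(\omega_3(z))=F_{\mu_3\boxplus\nu}(z-iL)$. The iterates of $S_z$ converge to $\omega_3(z)$ on $\C^+$.
\end{proposition}

\begin{proof}
Put $\chi=\frac12\phi_{\mu_1^{\uplus2}}$, so that $-L/2\leq\Im\chi\leq0$ on $\C_L$. For $\zeta\in\C_L$, the point $a=\zeta+2\chi(\zeta)$ satisfies $2F_1(a)-a=\zeta$, that is,
\begin{equation}\label{chi}
F_1(\zeta+2\chi(\zeta))=\zeta+\chi(\zeta).
\end{equation}
The function $x\mapsto x+iL+\chi(x+iL)$ is a normalized self-map of $\C^+$, so it equals $F_\nu$ for some $\nu$. Take $\zeta=it$ with $t$ large and $u=\zeta+\chi(\zeta)$. By \eqref{cone} and \eqref{chi}, $\phi_1(u)=\chi(\zeta)$ and $\phi_\nu(u)=-iL-\chi(\zeta)$. Hence $\phi_1+\phi_\nu=-iL=\phi_{\mathcal C_L}$.

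Let $\alpha,\beta$ be given by Theorem \ref{forward} for $\mu_3\boxplus\nu$. For $z\in\C_L$ set
$$\omega_3=\alpha(z-iL),\qquad\zeta=\beta(z-iL)+iL\in\C_L,\qquad\omega_1=\zeta+2\chi(\zeta).$$
These are normalized functions of $z$. Theorem \ref{forward} and \eqref{chi} give
$$F_{\mu_3\boxplus\nu}(z-iL)=F_3(\omega_3)=\omega_3+\zeta-z=\zeta+\chi(\zeta)=F_1(\omega_1).$$
Thus $\omega_3=z+\chi(\zeta)$, so $\omega_1-\omega_3+z=\zeta+\chi(\zeta)$, and \eqref{pair} holds.

The same identities give $\zeta=z-h_3(\omega_3)$, so $\omega_3$ is a fixed point of $S_z$. Since $\Im h_3\leq0$, the map $S_z$ is defined on $\C^+$. Its values lie in the strip $\Im z-L/2\leq\Im w\leq\Im z$. It is therefore a self-map of $\C^+$ which is not onto, and its iterates converge to $\omega_3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (3) and the sufficiency in (1) and (2) are the three propositions above. For the necessity in (1), take $\mu_2=\delta_0$. A pair on $\C_y$ then satisfies $F_1\circ\omega_1=\id$ by (3), so $y\geq\ell$. For the necessity in (2), take $\mu_3=\delta_0$. Then \eqref{pair} gives $\omega_3=F_1\circ\omega_1$ and $2F_1\circ\omega_1-\omega_1=\id$, so $y\geq L$. The statement on $S_z$ in (4) is in Proposition \ref{arbitrary}, and the Newton scheme is treated in Section \ref{impl}.
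\end{proof}

\begin{proof}[Proof of Theorem \ref{size}]
(1) Suppose $N(s)<\infty$. By \eqref{nev} and the semigroup property of the Poisson kernel, $\Im h_1\geq-(N(s)-s)$ on $\C_s$. Lemma \ref{fixed} with $k=h_1$ gives a normalized right inverse of $F_1$ on $\C_{N(s)}$. Hence $\ell\leq\inf N$.

Suppose now $\ell<\infty$. By \eqref{height}, $h_1=\phi_1\circ F_1$ on $\C_\ell$, so $N(s)\leq s+\ell$ for $s>\ell$. Hence $\inf N\leq2\ell$. Next, Lemma \ref{fixed} with $k=\phi_1$ and $s=c=\ell$ gives a normalized $u:\C_{2\ell}\to\C_\ell$ with $u=z+\phi_1(u)$. Then $a=\psi_1(u)$ satisfies $2F_1(a)-a=u-\phi_1(u)=z$, so $L\leq2\ell$. The inequality $\ell\leq L$ follows from Theorem \ref{main}.

(2) The inequality $\ell\leq2\sigma_1$ is Maassen's lemma \cite[Lemma 2.4]{Maa}; we reprove it along with the equality case. The case $\sigma_1=0$ is trivial. Otherwise, by \eqref{var},
$$\ell\leq N(\sigma_1)=\sigma_1+\sigma_1\sup_x\int\frac{\sigma_1^2\,d\rho(t)}{(x-t)^2+\sigma_1^2}.$$
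The supremum is attained, and it is less than $1$ unless $\rho$ is a point mass. If $\rho=\delta_t$ and $m$ is the mean of $\mu_1$, the equation $F_1(\psi_1(z))=z$ gives
$$\big(2\psi_1(z)-z-m-t\big)^2=(z+m-t)^2+4\sigma_1^2.$$
The right side has a simple zero at height $2\sigma_1$, so $\ell\geq2\sigma_1$. The claims on $L$ follow, because $\mu_1^{\uplus2}$ has variance $2\sigma_1^2$ and the same measure $\rho$.

(3) If (a) holds, then $L<\infty$, and Proposition \ref{arbitrary} gives (c) and the last assertion. If (c) holds, Theorem \ref{forward} gives $F_1(\alpha(z-iy))=z$ on $\C_y$, so (a) holds.

By (1) and Harnack's inequality, (a) is equivalent to $N(1)<\infty$. Put
$$P(x)=\int\frac{d\mu_1(t)}{1+(x-t)^2}=\frac{\Im F_1(x+i)}{|F_1(x+i)|^2}.$$
Suppose $N(1)<\infty$. By \eqref{nev}, $|h_1'(w)|\leq N(1)/\Im w$ on $\C_1$. Hence
$$|h_1(x+i)|\leq|h_1(x+i|x|)|+N(1)\log|x|=o(|x|)\qquad\text{as }|x|\to\infty.$$
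So $F_1(x+i)\sim x$, and $\mu_1([x,x+1])\leq2P(x)=O(x^{-2})$.

Conversely, assume (b), and let $I_x=\{t:|t-x|<|x|/2\}$. Each unit interval meeting $I_x$ has mass $O(x^{-2})$. Summing over these intervals gives
$$\int_{I_x}\frac{d\mu_1(t)}{1+(x-t)^2}=O(x^{-2}),\qquad\int_{I_x}\frac{|t|\,d\mu_1(t)}{|x+i-t|}=O\Big(\frac{\log|x|}{|x|}\Big).$$
Outside $I_x$, the first integrand is at most $4/x^2$. The second is at most $3$ there, and it tends to $0$ for each fixed $t$. Therefore $P(x)=O(x^{-2})$ and, by dominated convergence,
$$(x+i)G_1(x+i)-1=\int\frac{t\,d\mu_1(t)}{x+i-t}\longrightarrow0.$$
Thus $\Im F_1(x+i)=P(x)|F_1(x+i)|^2$ is bounded.
\end{proof}

\subsection{Multiplicative deconvolution}
We keep the hypotheses of Theorem \ref{mult}. Since $\mu_2\neq\delta_0$, the function $h_2$ does not vanish on $\C^+$. For $w\in\C^+$ and $v\neq0$ with $\Im v\leq0$, we have $w/v\notin[0,\infty)$, and we define
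$$k(w,v)=wG_\kappa(w/v)=\int\frac{wv}{w-tv}\,d\kappa(t).$$
The integrand is $(1/v-t/w)^{-1}$, and $|w-tv|\geq\Im w$. Hence
\begin{equation}\label{kbound}
\Im k(w,v)\leq0,\qquad|k(w,v)|\leq\sigma_1^2|v||w|/\Im w.
\end{equation}
By \eqref{mforward} and Lemma \ref{kappa},
\begin{equation}\label{beta}
\alpha(w)=\frac w{h_2(\beta(w))},\qquad\beta(w)=w-k\big(w,h_2(\beta(w))\big).
\end{equation}
So $\Im\beta(w)\geq\Im w$, and \eqref{var} and \eqref{kbound} show that $\beta$ is normalized. More precisely, $\beta(w)=w-m\sigma_1^2+o(1)$ as $w=it\to\infty$. Thus $h_3(w)=wh_2(\beta(w))/\beta(w)$ has the expansion $m+(\sigma_2^2+m^2\sigma_1^2+o(1))/w$, which gives the mean and variance of $\mu_3$ stated in the introduction.

The constant $K$ comes from the following inequality.

\begin{lemma}\label{key}
For $z,w\in\C^+$,
$$\Im k(w,h_2(z))\geq-\frac{\sigma_1^2\sigma_2^2}{\Im z}-\frac{A^2}{\Im w}.$$
\end{lemma}

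\begin{proof}
Write $v=h_2(z)=p-ie$ with $e\geq0$, and $s=\Im w$. If $\sigma_2=0$, then $v=m$, and the terms divided by $e$ below are to be read as $0$. Otherwise $e>0$, and \eqref{var} and the Cauchy--Schwarz inequality give $|v-m|^2/e\leq\sigma_2^2/\Im z$.

Fix $t\geq0$ and put $S=\Im(w-tv)=s+te$. The point $1/(w-tv)$ lies on the circle of center $-i/(2S)$ and radius $1/(2S)$. Hence
$$\Im\frac{v^2}{w-tv}\geq-\frac{\Re(v^2)+|v|^2}{2S}=-\frac{p^2}{s+te}.$$
By the Cauchy--Schwarz inequality again, $tp^2/(s+te)\leq tm^2/s+(p-m)^2/e$. Therefore
$$\Im\frac{wv}{w-tv}=-e+t\,\Im\frac{v^2}{w-tv}\geq-\frac{|v-m|^2}e-\frac{tm^2}s\geq-\frac{\sigma_2^2}{\Im z}-\frac{tm^2}s.$$
Integrate with respect to $\kappa$ and use Lemma \ref{kappa}.
\end{proof}

\begin{proposition}\label{mfixed}
For $z\in\C_K$, the map $f_z(w)=z+k(w,h_2(z))$ has a unique fixed point $\omega_3(z)$ in $\C_A$, which attracts every orbit in $\C_A$. The map $\omega_3$ is normalized and $\beta\circ\omega_3=\id$.
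\end{proposition}

\begin{proof}
Let $y=\Im z$ and $c=A+\sigma_1^2\sigma_2^2/y$. The condition $y>K$ is equivalent to $y>A+c$. By Lemma \ref{key}, $\Im k(\cdot,h_2(z))\geq-c$ on $\C_A$. By \eqref{kbound}, this function is bounded on the imaginary axis. So Lemma \ref{fixed} gives the first claim.

The functions $z\mapsto f_z^{\circ n}(z)$ are analytic with values in $\C^+$, so their limit $\omega_3$ is analytic by Vitali's theorem. For $z=iy\to\infty$ we have $\Im\omega_3(z)\geq y-c\to\infty$. Then \eqref{kbound} gives $|\omega_3(z)-z|=o(|\omega_3(z)|)$, so $\omega_3$ is normalized.

Finally, let $w=\omega_3(z)$. The map $\zeta\mapsto w-k(w,h_2(\zeta))$ sends $\C^+$ into $\{\Im\zeta\geq\Im w\}$, so it has at most one fixed point. Both $z$ and, by \eqref{beta}, $\beta(w)$ are fixed. Hence $\beta(w)=z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mult}]
(1) Put $\omega_1=\alpha\circ\omega_3$. Then \eqref{mpair} is \eqref{mforward} at $w=\omega_3(z)$. The formula for $F_2$ follows from $F_j(w)/w=1-1/M_j(w)$. Conversely, any solution of \eqref{mpair} on a half-plane satisfies $\omega_1=\omega_3/h_2$ and, by Lemma \ref{kappa},
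\begin{equation}\label{forced}
\omega_3(z)=z+k(\omega_3(z),h_2(z)).
\end{equation}
If $\omega_3$ is normalized, then $\omega_3(it)\in\C_A$ for large $t$. Uniqueness follows from Proposition \ref{mfixed} and analytic continuation.

(2) We may assume $K>0$. Let $t=\tilde\sigma_1^2/\sigma_1^2$ and define $\mu_1$ by $h_1(a)=1+\sigma_1^2/(a-t-\sigma_1^2)$. Its atoms are the roots of $a^2-(1+t+\sigma_1^2)a+t$, so they are nonnegative, and $\kappa=\sigma_1^2\delta_t$. Let $\xi=\pm\sqrt t+i\sigma_1$, with the sign chosen so that $m\Re\xi\geq0$, and set
$$z_0=m\xi^2+\frac{\sigma_1\sigma_2^2}K\,\xi,\qquad x_0=z_0-\frac K{\sigma_1}\,\xi.$$
Then $\Im z_0=2A+\sigma_1^2\sigma_2^2/K=K$, so $x_0$ is real. Define $\mu_2$ by $h_2(z)=m+\sigma_2^2/(z-x_0)$. The function $z-\xi^2h_2(z)$ vanishes at $z_0$, and its derivative there is $1+\sigma_1^2\sigma_2^2/K^2\neq0$.

Suppose that \eqref{mpair} has a solution on $\C_y$ with $y<K$, and write $w=\omega_3(z)$ and $v=h_2(z)$. Then \eqref{forced} reads $(w-z)(w-tv)=\sigma_1^2wv$. If $t=0$, this gives $w=z-\xi^2v$, so $\omega_3(z_0)=0\notin\C^+$. If $t>0$, it gives
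$$\big(2w-z-(t+\sigma_1^2)v\big)^2=(z-\xi^2v)(z-\bar\xi^{\,2}v).$$
Since $\xi^2\neq\bar\xi^{\,2}$ and $h_2(z_0)\neq0$, the right side has a simple zero at $z_0$. This is impossible for the square of an analytic function.

Part (3) is proved in Section \ref{impl}.
\end{proof}

\begin{remark}
The third moment cannot simply be dropped when $m\neq0$. For $\mu_2=\delta_1$, the map $\omega_3$ is a right inverse of $M_1=1+F_{\mu_1^\circ}$. By Theorem \ref{size}, it exists on a half-plane if and only if $\mu_1([x,x+1])=O(x^{-3})$.
\end{remark}

\section{Deconvolution in the operator valued case}

\begin{proof}[Proof of Theorem \ref{opval}]
Let $q=\sigma_1^2/s^2<1$ and $D=\{w\in B:\Im w\geq s\}$. Note that $s+\sigma_1^2/s=y$ and $r=2q/(1+q)$. By Lemma \ref{lip}, if $\Im u\geq y$, the maps $a\mapsto u+h_1(a)$ and $w\mapsto u+k(w)$ are $q$-contractions of the closed set $D$. Denote their fixed points by $u+\phi_1(u)$ and $\omega_3(u)$.

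These points are uniform limits of the iterates started at $u$. So they do not depend on the choice of $y$, and they are analytic in $u$. We have $\beta(\omega_3(b))=b$. With $\omega_1=\alpha\circ\omega_3$, the stated identities are \eqref{oforward} at $w=\omega_3(b)$.

We next claim that
\begin{equation}\label{kphi}
w\in D\text{ and }\Im\beta(w)\geq y\quad\Longrightarrow\quad\Im F_3(w)\geq y\text{ and }k(w)=\phi_1(F_3(w)).
\end{equation}
Indeed, $u=F_3(w)=F_2(\beta(w))$ satisfies $\Im u\geq y$. The point $\alpha(w)$ lies in $D$ and is fixed by $a\mapsto u+h_1(a)$. Hence $\phi_1(u)=\alpha(w)-u=k(w)$.

Put $b_n=b+i\sigma_1r^n$, and define $w_0=b_0$ and $w_{n+1}=b_{n+1}+k(w_n)$. These points lie in $D$. Let $e_n=\Vert\beta(w_n)-b_n\Vert$, so that $e_0=\Vert k(w_0)\Vert\leq\sigma_1$. We have
$$\beta(w_{n+1})-b_{n+1}=k(w_n)-k(w_{n+1}),\qquad w_{n+1}-w_n=b_{n+1}-\beta(w_n).$$
Hence $e_{n+1}\leq q\big(e_n+\sigma_1r^n(1-r)\big)$. Since $q(2-r)=r$, induction gives $e_n\leq\sigma_1r^n$.

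It follows that $\Im\beta(w_n)\geq\Im b\geq y$. By \eqref{kphi}, $(w_n)$ is the sequence of the theorem, and $\Im F_3(w_n)\geq y$. Finally,
$$(1-q)\Vert w_n-\omega_3(b)\Vert\leq\Vert\beta(w_n)-b\Vert\leq2\sigma_1r^n.\qedhere$$
\end{proof}

\section{Implementation of free deconvolution in the scalar case}\label{impl}

\subsection{Computing the subordination functions}
Continuation methods in free probability were used in \cite{CDK,CGKV,Ta}. Here the inverse we look for is univalent on a known half-plane, so the step size can be fixed in advance. The use of Koebe's theorem for this purpose is due to Smale \cite{Sm}.

\begin{proposition}\label{newton}
Let $F$ be a normalized self-map of $\C^+$ with a normalized right inverse $\psi$ on $\C_y$. Let $z\in\C_y$ and $\delta=\Im z-y$, and fix a positive integer $J\geq100|F(z)-z|/\delta$. Define
$$z_n=z+\Big(1-\frac nJ\Big)_+(F(z)-z),\qquad w_0=z,\qquad w_{n+1}=w_n+\frac{z_{n+1}-F(w_n)}{F'(w_n)}.$$
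Then all $w_n$ lie in $\psi(\C_y)$, they converge to $\psi(z)$, and $|F(w_{J+n})-z|\leq4^{-2^n}\delta$.
\end{proposition}

\begin{proof}
Let $\zeta\in\C_y$ and $R=\Im\zeta-y$. The function $x\mapsto(\psi(\zeta+Rx)-\psi(\zeta))/(R\psi'(\zeta))$ is univalent on the unit disc. By Koebe's theorem, its inverse $g$ is defined on $|v|<1/4$. The Schwarz lemma gives $|g(v)/v|\leq4$. Applied again to $g(v)/v-1$, it gives $|g(v)-v|\leq20|v|^2$. So for $|d|<R/4$,
\begin{equation}\label{step}
\psi(\zeta)+d\,\psi'(\zeta)=\psi(\zeta')\quad\text{with }\zeta'\in\C_y\text{ and }|\zeta'-\zeta-d|\leq20|d|^2/R.
\end{equation}

We show by induction that $w_n=\psi(\zeta_n)$ with $e_n=|\zeta_n-z_n|\leq\delta/100$. For $n=0$, \eqref{height} allows us to take $\zeta_0=F(z)=z_0$. Assume the claim for $n$. Since $\Im z_n\geq\Im z$, we have $\Im\zeta_n-y\geq0.99\delta$. Also $d=z_{n+1}-\zeta_n$ satisfies $|d|\leq\delta/50$. As $1/F'(w_n)=\psi'(\zeta_n)$, \eqref{step} gives
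$$e_{n+1}\leq21|d|^2/\delta\leq\delta/100.$$
For $n\geq J$ we have $|d|=e_n$, so $21e_{n+1}/\delta\leq(21e_n/\delta)^2$. Since $21e_J/\delta<1/4$, the result follows.
\end{proof}

With $F=F_1$ or $F=2F_1-\id$, the proposition evaluates $\phi_1$ on $\C_\ell$ and $\phi_{\mu_1^{\uplus2}}$ on $\C_L$.

\begin{proof}[End of the proof of Theorem \ref{main}]
Let $\beta$ be given by Theorem \ref{forward}, so that $F_3=F_2\circ\beta$. Then $F_2\circ\beta\circ\omega_3=F_2$, and \eqref{cone} yields $\beta\circ\omega_3=\id$ on $\C_\ell$. Proposition \ref{newton} therefore applies with $F=\beta$ and $\psi=\omega_3$. It only uses $\beta$ on the open set $\omega_3(\C_\ell)$. At a point $w=\omega_3(\zeta)$ of this set, $F_3(w)=F_2(\zeta)\in\C_\ell$, and Proposition \ref{exact} gives $\beta(w)=\zeta=w-\phi_1(F_3(w))$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{mult}]
By Proposition \ref{mfixed}, Proposition \ref{newton} applies with $F=\beta$ and $\psi=\omega_3$. It remains to evaluate $\beta$ and $\beta'$ at $w=\omega_3(\zeta)$, $\zeta\in\C_K$, using only $\mu_1$ and $\mu_3$. Let $u=M_3(w)$ and consider
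$$a_0=u,\qquad a_{n+1}=u+a_n-M_1(a_n).$$
With $v=h_2(\zeta)$, we have $uv=\zeta$ and $f_\zeta(va)=v(u+a-M_1(a))$. So $va_n=f_\zeta^{\circ n}(\zeta)$ converges to $w$, and $a_n$ converges to $w/v=\alpha(w)$. Then $\beta(w)=wu/\alpha(w)$.

The fixed point is attracting, so $M_1'(\alpha(w))\neq0$. Hence $\alpha'(w)=M_3'(w)/M_1'(\alpha(w))$, which gives $\beta'(w)$.
\end{proof}

\subsection{Examples}

\begin{example}[Infinitely divisible noise]
If $\mu_1$ is freely infinitely divisible with mean $m$ and variance $\sigma_1^2$, then $\phi_1=m+\sigma_1^2G_\lambda$ for a probability measure $\lambda$ \cite{Maa}. Hence $\ell\leq\sigma_1$ and $L\leq2\sigma_1$. This extends the constant of \cite{Mai} to all such noises.

For the semicircular and Marchenko--Pastur laws, $\lambda=\delta_t$ and both bounds are equalities. Indeed, $z+\phi_1(z)$ is real at $z=t+i\sigma_1$. Also, $u=F_1(\psi_{\mu_1^{\uplus2}}(z))$ solves the quadratic equation $u-\phi_1(u)=z$, whose discriminant has a simple zero at height $2\sigma_1$.

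For the Cauchy noise $\mathcal C_\gamma$, we have $F_1(w)=w+i\gamma$, so $\ell=\gamma$ and $L=2\gamma$.
\end{example}

In applications one observes an empirical measure $\hat\mu$ which is only close to $\mu_3=\mu_1\boxplus\mu_2$. The lower threshold $\ell$ remains relevant. If $\hat\mu\to\mu_3$ weakly, then $w-\phi_1(F_{\hat\mu}(w))$ converges to $\beta(w)$ locally uniformly on $\omega_3(\C_\ell)$. By Hurwitz's theorem, for each $z\in\C_\ell$ the equation $w-\phi_1(F_{\hat\mu}(w))=z$ eventually has a root converging to $\omega_3(z)$. For a semicircular noise this can be made uniform and explicit.

\begin{example}[Empirical data]\label{empirical}
Let $\mu_1$ be the standard semicircular law. Then $h_1=G_1$ and $|G_1|\leq1$, so $\beta=\id-G_3$ and $|G_3|\leq1$. Fix $\eta>0$ and suppose that
$$\varepsilon=\sup_{\C_\eta}|G_{\hat\mu}-G_3|\leq\eta.$$
The quantity $\varepsilon$ tends to $0$ when $\hat\mu\to\mu_3$ weakly.

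For $z\in\C_{1+3\eta}$, the map $w\mapsto z+G_{\hat\mu}(w)$ sends the disc $|w-z|<1+2\eta$ into the closed disc $|w-z|\leq1+\eta$. Its iterates therefore converge to a fixed point $\hat w$. We have $|\beta(\hat w)-z|\leq\varepsilon$ and $G_3(\hat w)=G_2(\beta(\hat w))$. Since $|G_2'|\leq1$ on $\C_1$,
$$|G_{\hat\mu}(\hat w)-G_2(z)|\leq2\varepsilon\qquad\text{for all }z\in\C_{1+3\eta}.$$
After rescaling, the fixed point estimator of \cite{Mai} is thus uniformly consistent on every line above the height $\sigma_1$, instead of $2\sigma_1$.
\end{example}

\begin{thebibliography}{99}
\bibitem{AHK} O. Arizmendi, T. Hasebe and Y. Kitagawa, \emph{Free multiplicative convolution with an arbitrary measure on the real line}, arXiv:2503.14992.
\bibitem{ATV} O. Arizmendi, P. Tarrago and C. Vargas, \emph{Subordination methods for free deconvolution}, Ann. Inst. Henri Poincar\'e Probab. Stat. 56 (2020), 2565--2594; arXiv:1711.08871.
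\bibitem{Be} S. T. Belinschi, \emph{A noncommutative version of the Julia--Wolff--Carath\'eodory theorem}, J. London Math. Soc. 95 (2017).
\bibitem{BB05} S. T. Belinschi and H. Bercovici, \emph{Partially defined semigroups relative to multiplicative free convolution}, Int. Math. Res. Not. (2005), 65--101.
\bibitem{BB07} S. T. Belinschi and H. Bercovici, \emph{A new approach to subordination results in free probability}, J. Anal. Math. 101 (2007), 357--365.
\bibitem{BMS} S. T. Belinschi, T. Mai and R. Speicher, \emph{Analytic subordination theory of operator-valued free additive convolution and the solution of a general random matrix problem}, J. Reine Angew. Math. 732 (2017), 21--53.
\bibitem{BV} H. Bercovici and D. Voiculescu, \emph{Free convolution of measures with unbounded support}, Indiana Univ. Math. J. 42 (1993), 733--773.
\bibitem{Bi97} P. Biane, \emph{On the free convolution with a semi-circular distribution}, Indiana Univ. Math. J. 46 (1997), 705--718.
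\bibitem{Bi98} P. Biane, \emph{Processes with free increments}, Math. Z. 227 (1998), 143--174.
\bibitem{CDK} R. Chhaibi, T. Daouda and E. Kahn, \emph{Free probability for predicting the performance of feed-forward fully connected neural networks}, arXiv:2111.00841.
\bibitem{CGKV} R. Chhaibi, F. Gamboa, S. Kammoun and M. Velasco, \emph{Estimation of large covariance matrices via free deconvolution: computational and statistical aspects}, arXiv:2305.05646.
\bibitem{Maa} H. Maassen, \emph{Addition of freely independent random variables}, J. Funct. Anal. 106 (1992), 409--438.
\bibitem{Mai} M. Ma\"ida, T. D. Nguyen, T. M. Pham Ngoc, V. Rivoirard and V. C. Tran, \emph{Statistical deconvolution of the free Fokker--Planck equation at fixed time}, arXiv:2006.11899.
\bibitem{Sm} S. Smale, \emph{The fundamental theorem of algebra and complexity theory}, Bull. Amer. Math. Soc. 4 (1981), 1--36.
\bibitem{SW} R. Speicher and R. Woroudi, \emph{Boolean convolution}, Fields Inst. Commun. 12 (1997), 267--279.
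\bibitem{Ta} P. Tarrago, \emph{Spectral deconvolution of unitarily invariant matrix models}, arXiv:2006.09356.
\bibitem{Voi91} D. Voiculescu, \emph{Limit laws for random matrices and free products}, Invent. Math. 104 (1991), 201--220.
\bibitem{Voi93} D. Voiculescu, \emph{The analogues of entropy and of Fisher's information measure in free probability theory I}, Comm. Math. Phys. 155 (1993), 71--92.
\end{thebibliography}

\end{document}
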